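\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oS}{\overline{S}}
\newcommand{\op}{\overline{p}}
\newcommand{\oospt}{\overline{\operatorname{ospt}}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{The crank dominates the rank for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Chan, Kim and Osburn showed that the first positive crank moment for overpartitions exceeds the first positive rank moment. We prove that every upper tail of the crank distribution is at least the corresponding tail of the rank distribution, and we find all cases of equality. Equivalently, the spt-crank for overpartitions is unimodal. It follows that the moment inequality of real order $k$ holds for all $n$ exactly when $k>0$. We also show that the first moments differ by more than one eighth of the number of overpartitions, where the constant is optimal, and we settle two conjectures of the same authors on strings.
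\end{abstract}

\maketitle

\section{Introduction}

Dyson's rank of a partition \cite{dyson} is obtained by subtracting the number of parts from the largest part. The crank of Andrews and Garvan \cite{ag} depends on the number $\nu$ of ones: it equals the largest part if $\nu=0$, and otherwise it is the number of parts exceeding $\nu$, minus $\nu$. The moments of these statistics go back to Atkin and Garvan \cite{atg}. Garvan \cite{gar2} proved that each even crank moment is larger than the corresponding rank moment, and Andrews, Chan and Kim \cite{ack} did the same for the positive moments of every positive integral order.

This paper concerns overpartitions \cite{cl}, that is, partitions in which one copy of each part size may carry an overline. We write $\op(n)$ for the number of overpartitions of $n$. Thus $\op(3)=8$, the overpartitions being
\[
3,\quad \overline{3},\quad 2+1,\quad \overline{2}+1,\quad 2+\overline{1},\quad \overline{2}+\overline{1},\quad 1+1+1,\quad \overline{1}+1+1.
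\]
Let $\oN(m,n)$ count the overpartitions of $n$ with rank $m$. Let $\oM(m,n)$ count those with first residual crank $m$, this being the crank of the non-overlined parts \cite{blo}. We make the usual adjustment for the partition $1$, which has weights $1,-1,1$ at the cranks $-1,0,1$. For real $k$, the positive moments are
\[
\oN_k^+(n):=\sum_{m=1}^\infty m^k\,\oN(m,n)
\qquad\text{and}\qquad
\oM_k^+(n):=\sum_{m=1}^\infty m^k\,\oM(m,n).
\]
The main theorem of Andrews, Chan, Kim and Osburn \cite{acko} is the case $k=1$ of
\begin{equation}\label{moment}
\oM_k^+(n)>\oN_k^+(n)\qquad(n\ge1),
\end{equation}
and they conjectured \eqref{moment} for all positive integers $k$. Jennings-Shaffer \cite{js} proved it for even $k$, and Zapata Rol\'on \cite{rol} for fixed $k$ and large $n$.

The closest earlier work is that of Garvan and Jennings-Shaffer \cite{gjs}. They introduced spt-crank counts $N_{\oS}(m,n)$ which satisfy
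\begin{equation}\label{second}
\oM(m,n)-\oN(m,n)=N_{\oS}(m-1,n)-2N_{\oS}(m,n)+N_{\oS}(m+1,n),
\end{equation}
and proved that $N_{\oS}(m,n)\ge0$. After two summations by parts, their theorem compares the crank and the rank against any \emph{convex} weight. In particular it already yields \eqref{moment} for $k>1$, and we do not claim that range as new.

Our aim is to remove convexity. For $m\ge0$, put
\begin{equation}\label{ddef}
d(m,n):=\sum_{j>m}\bigl(\oM(j,n)-\oN(j,n)\bigr)=N_{\oS}(m,n)-N_{\oS}(m+1,n).
\end{equation}
The theorem of \cite{acko} says that $\sum_{m\ge0}d(m,n)$ is positive, and that of \cite{gjs} says that the tails of this sum are nonnegative. We prove that every term is nonnegative.

\begin{thm}\label{main}
For all $m\ge0$ and $n\ge1$,
\begin{equation}\label{maineq}
0\le d(m,n)\le\tfrac12\,\oN(m,n).
\end{equation}
Equality holds on the left if and only if $n\le m$, or $n=m+2$, or $m=0$ and $n\in\{4,5,8\}$. Equality holds on the right if and only if $n\le 2m+2$.
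\end{thm}

Hence $N_{\oS}(m,n)$ is unimodal in $m$. For ordinary partitions, the unimodality of the spt-crank was conjectured by Andrews, Dyson and Rhoades \cite{adr} and proved by Chen, Ji and Zang \cite{cjz} with a family of injections. The latter authors also proved \cite{cjz2} a two-sided comparison of tails which had been observed by Bringmann and Mahlburg \cite{bm}. The unimodality of $\oM(m,n)$ itself is treated in \cite{zz}. Our proof uses $q$-series and is independent of these results. Theorem \ref{main} determines the exact range of \eqref{moment}.

\begin{cor}\label{weights}
If $0=w(0)\le w(1)\le w(2)\le\cdots$, then for all $n\ge1$,
\[
\sum_{m=1}^\infty w(m)\bigl(\oM(m,n)-\oN(m,n)\bigr)\ge w(n)-w(n-1).
\]
For real $k$, inequality \eqref{moment} holds for all $n\ge1$ if and only if $k>0$.
\end{cor}

Our second theorem is a sharp quantitative form of the case $k=1$. As in \cite{acko}, let $\oospt(n):=\oM_1^+(n)-\oN_1^+(n)$. Its asymptotic behavior was studied in \cite{rol}, and bounds for its analogue for ordinary partitions were given by Chan and Mao \cite{cm}.

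\begin{thm}\label{eighth}
For all $n\ge1$,
\[
\oM_1^+(n)>\oN_1^+(n)+\tfrac18\,\op(n).
\]
The constant $\frac18$ cannot be increased, even if finitely many $n$ are excluded.
\end{thm}

Section 2 contains the proofs of Theorem \ref{main} and Corollary \ref{weights}, and Section 3 that of Theorem \ref{eighth}. Section 4 settles the two other conjectures made in \cite{acko}. Section 5 lists some open questions.

\section{The proof of Theorem \ref{main}}

We write $(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $\oP=(-q)_\infty/(q)_\infty$. The notation $F\succeq G$ means that the power series $F-G$ has nonnegative coefficients. Define
\[
S_m:=\sum_{n=1}^\infty N_{\oS}(m,n)q^n,\qquad
D_m:=\sum_{n=1}^\infty d(m,n)q^n=S_m-S_{m+1}.
\]
We shall express these series through
\[
Q_n:=\frac1{(q^{2n+1};q^2)_\infty}
\qquad\text{and}\qquad
Y_{m,s}:=\sum_{k=0}^\infty\frac{q^{k(k+m+s)}}{(q)_k(q)_{k+m}}\qquad(m,s\ge0).
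\]
Note that $Q_0=(-q)_\infty$ and
\begin{equation}\label{Qrec}
Q_n-Q_{n+1}=q^{2n+1}Q_n,
\end{equation}
so $Q_n\succeq Q_{n+1}\succeq1$. The Durfee rectangle identity gives $Y_{m,0}=1/(q)_\infty$. Up to normalization the $Y_{m,s}$ are Jackson's $q$-Bessel functions, and termwise subtraction gives their contiguous relations
\begin{equation}\label{R1}
Y_{m,s}=Y_{m,s+1}+q^{m+s+1}Y_{m+1,s+1},\qquad
Y_{m+1,s}=Y_{m,s+1}+q^{m+1}Y_{m+1,s+1}.
\end{equation}
Eliminating $Y_{m+1,s+1}$, we get
\begin{equation}\label{R2}
q^sY_{m+1,s}=Y_{m,s}-(1-q^s)Y_{m,s+1}.
\end{equation}
Inserting \eqref{R2}, with $s+1$ in place of $s$, into the first relation of \eqref{R1} gives
\begin{equation}\label{R3}
Y_{m,s}=(1+q^m)Y_{m,s+1}-q^m(1-q^{s+1})Y_{m,s+2}.
\end{equation}

\begin{prop}\label{gen}
For $m\ge0$,
\begin{equation}\label{Sm}
S_m=\sum_{n=1}^\infty\frac{q^{(m+1)n}}{1-q^{2n}}\,Q_nY_{m,2n}
\end{equation}
and
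\begin{equation}\label{Dm}
D_m=\sum_{n=1}^\infty\frac{q^{mn}}{1+q^n}\Bigl((q^n-q^m)Q_nY_{m,2n+1}+q^mQ_{n+1}Y_{m,2n+2}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The numbers in \eqref{second} are defined in \cite[Section 2]{gjs} by
\[
\sum_{m\in\mathbb Z}S_mz^m
=\sum_{n=1}^\infty\frac{q^n(q^{2n+2};q^2)_\infty}{(zq^n)_\infty(q^n/z)_\infty}
=\sum_{n=1}^\infty\frac{q^nQ_n}{1-q^{2n}}\cdot\frac{(q^{2n})_\infty}{(zq^n)_\infty(q^n/z)_\infty}.
\]
As in the proof of nonnegativity in \cite{gjs}, we expand each summand separately. With $x=q^n$, the $q$-binomial theorem gives
\[
\frac{(x^2)_\infty}{(xz)_\infty(x/z)_\infty}
=\sum_{k\ge0}\frac{(x/z)^k}{(q)_k(xzq^k)_\infty}
=\sum_{k,l\ge0}\frac{x^{k+l}q^{kl}z^{l-k}}{(q)_k(q)_l}.
\]
The coefficient of $z^m$ is $x^mY_{m,2n}$, which proves \eqref{Sm}. By \eqref{R2} and then \eqref{R3},
\begin{align*}
xY_{m,2n}-x^2Y_{m+1,2n}
&=(1-x)\bigl((1+x)Y_{m,2n+1}-Y_{m,2n}\bigr)\\
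&=(1-x)\bigl((x-q^m)Y_{m,2n+1}+q^m(1-q^{2n+1})Y_{m,2n+2}\bigr).
\end{align*}
Multiplying by $x^mQ_n/(1-x^2)$ and summing over $n$ gives \eqref{Dm}.
\end{proof}

The summands of \eqref{Dm} can have negative coefficients. The idea is to pair the first half of each summand with the second half of the preceding one. For $n\ge2$, such a pair equals
\begin{equation}\label{pair}
q^{mn}Q_n\sum_{k=0}^\infty\frac{q^{k(k+m+2n)}}{(q)_k(q)_{k+m}}\,\beta_{m,n,k},
\qquad
\beta_{m,n,k}:=\frac1{1+q^{n-1}}+q^k\,\frac{q^n-q^m}{1+q^n}.
\end{equation}
The next lemma shows that most terms of \eqref{pair} are nonnegative. For $m=0$ we shall also need
\begin{equation}\label{Fn}
F_n:=\frac{q^n-q^{2n+1}}{1+q^n}+\frac{q^{2n+1}\beta_{0,n,1}}{(1-q)^2}.
\end{equation}

\begin{lem}\label{beta}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $m,k\ge1$, then $\beta_{m,n,k}/(1-q)^2\succeq1+q$.
\item[(ii)] If $m\ge2$, then $\beta_{m,n,0}/(q)_m\succeq0$.
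\item[(iii)] If $n\ge3$ and $k\ge2$, then $\beta_{0,n,k}/(q)_k^2\succeq0$.
\item[(iv)] If $n\ge3$, then $F_n\succeq q^n-q^{2n}+q^{2n+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $q^j$ in $1/((1-q)^2(1+q^n))$ is
\[
r_n(j):=\#\{0\le i\le j:\lfloor i/n\rfloor\text{ is even}\}.
\]
Hence the coefficient of $q^j$ in $\beta_{m,n,k}/(1-q)^2$ is
\begin{equation}\label{cj}
c_j=r_{n-1}(j)-v_j,\qquad v_j:=r_n(j-k-m)-r_n(j-k-n).
\end{equation}
We have $r_{n-1}(j)\ge\min(j+1,n-1)$, and $r_{n-1}(j)\ge n$ for $j\ge2n-2$. Also $v_j\le0$ if $m\ge n$, and $v_j\le\min(j+1,n-m)$ if $m<n$.

(i) These bounds give $c_j\ge0$. Since $k+m\ge2$, we have $v_0=v_1=0$, so $c_0,c_1\ge1$.

(ii) If $n\le m$, then $(q)_m$ contains the two factors $1-q$ and $1-q^n$. The claim then follows from
\[
\beta_{m,n,0}=\frac{1-q^{n-1}}{1-q^{2n-2}}+\frac{q^n(1-q^{m-n})(1-q^n)}{1-q^{2n}}.
\]
If $n>m$, we write
\begin{equation}\label{bzero}
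\frac{\beta_{m,n,0}}{1-q}=\frac{1+q+\dots+q^{n-2}}{1-q^{2n-2}}-\frac{q^m+\dots+q^{n-1}}{1+q^n}.
\end{equation}
It suffices to show that this is nonnegative after division by $1-q^2$. So we fix $j$ and sum the coefficients over the exponents $i\le j$ with $i\equiv j\pmod2$. Let $l=\lfloor j/2n\rfloor$.

The second fraction has period $2n$. Each of its first $l$ periods contains a run of $1$'s and an equally long run of $-1$'s, and so contributes at most $1$. The remaining exponents contribute at most
\[
u:=\#\{2\le i\le\min(j,n-1): i\equiv j\ (\mathrm{mod}\ 2)\}.
\]
In the first fraction, the initial run of $1$'s contributes at least $u$. Each of the next $l$ runs has length $n-1\ge2$ and starts at an exponent at most $j-2$, so it contributes at least $1$. This proves (ii).

(iii) Let $m=0$, $n\ge3$ and $k\ge1$. Then $v_j=n$ only if $j=k+n-1+2ni$ with $i\ge0$. So $c_j\ge0$ for $j\ne k+n-1$, and $c_{k+n-1}\ge-1$. Moreover $c_0,c_1\ge1$. Therefore
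\begin{equation}\label{b0}
\frac{\beta_{0,n,k}}{(1-q)^2}\succeq1+q-q^{k+n-1}.
\end{equation}
The right side is nonnegative after division by $1-q^2$, which gives (iii).

(iv) The first term of \eqref{Fn} is $q^n-(1+q)(q^{2n}-q^{3n}+q^{4n}-\cdots)$. The second is $\sum_jc_jq^{2n+1+j}$, with $m=0$ and $k=1$. By \eqref{b0}, the only possible negative term of the second is $-q^{3n+1}$, and the first cancels it. The coefficient $c_0$ cancels $-q^{2n+1}$, and $c_1$ supplies $q^{2n+2}$. Finally, if $j\in\{2ni-1,2ni\}$ with $i\ge1$, then $v_j\le1$ and so $c_j\ge n-1$. These coefficients cover the terms $-(1+q)q^{2n(i+1)}$.
\end{proof}

\begin{lem}\label{mpos}
For $m\ge1$, we have $D_m\succeq q^{m+1}+q^{m+3}/(1-q)$.
\end{lem}

\begin{proof}
By \eqref{Dm}, $D_m$ is the sum of the series \eqref{pair} over $n\ge2$ and of
\begin{equation}\label{unpaired}
q^{m+1}\,\frac{1-q^{m-1}}{1+q}\,Q_1Y_{m,3}.
\end{equation}
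The terms of \eqref{unpaired} with $k\ge1$ are nonnegative, because $(q)_k(q)_{k+m}$ contains $(1-q)^2$.

Suppose that $m\ge2$. Then all terms of \eqref{pair} are nonnegative by Lemma \ref{beta}(i) and (ii). For $m\ge3$, the term $k=0$ of \eqref{unpaired} is
\[
\frac{q^{m+1}Q_1}{1-q^2}\cdot\frac{1-q^{m-1}}{(q^2)_{m-1}}\succeq\frac{q^{m+1}}{(1-q^2)(1-q^3)}.
\]
For $m=2$, we add to the term $k=0$ of \eqref{unpaired} the term $n=2$, $k=0$ of \eqref{pair}, and get
\[
\frac{q^3(1-q)Q_1+q^4Q_2}{(1-q^2)^2}=\frac{q^3(1+q^2)Q_1}{1-q^2}\succeq\frac{q^3}{(1-q^2)(1-q^3)}.
\]
The lemma follows in both cases.

Now let $m=1$, so that \eqref{unpaired} vanishes. Identity \eqref{bzero} remains valid and gives
\[
\frac{\beta_{1,n,0}}{1-q}\succeq1-q^{n-1}+q^{n+1}-\frac{q^{2n+1}}{1-q}.
\]
Here we used only the initial run of the first fraction in \eqref{bzero}, so for $n=2$ we may add $q^6$ to the right side. By Lemma \ref{beta}(i), the term $k=1$ of the sum in \eqref{pair} is $\succeq q^{2n+2}/(1-q)$, and the later terms are nonnegative. Using \eqref{Qrec}, we find
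\begin{align*}
D_1&\succeq q^8Q_2+\sum_{n\ge2}\bigl(q^n-q^{3n+1}+q^{2n+1}-q^{2n-1}\bigr)Q_n\\
&=q^8Q_2+\sum_{n\ge2}q^nQ_{n+1}-q^3Q_2+\sum_{n\ge2}q^{4n+2}Q_n.
\end{align*}
Since $q^3Q_2=q^3Q_4+q^8Q_2+q^{10}Q_3$, the last line is $\succeq q^2+q^4/(1-q)$.
\end{proof}

The case $m=0$ needs more care, since the sporadic equalities occur there.

\begin{lem}\label{mzero}
We have $D_0\succeq q+q^3+q^6+q^7+q^9/(1-q)$.
\end{lem}

\begin{proof}
Put
\[
a=\sum_{j\ge0}a_jq^j:=\frac{q^2+q-1}{(1-q^2)(1-q^3)},\qquad
b=\sum_{j\ge0}b_jq^j:=\frac{1+q^2}{1-q^3}-\frac{(1+q)^2}{1-q^4}.
\]
Their coefficients are given by
\begin{equation}\label{ab}
\begin{aligned}
(a_0,\dots,a_5)&=(-1,1,0,0,1,1),& a_{j+6}&=a_j+1,\\
(b_0,\dots,b_{11})&=(0,-2,0,1,-1,-1,0,0,0,-1,-1,1),& b_{j+12}&=b_j.
\end{aligned}
\end{equation}
By \eqref{R3}, $Y_{0,3}=2Y_{0,4}-(1-q^4)Y_{0,5}$. So for $m=0$ the summand $n=1$ of \eqref{Dm} is
\[
(1-q)^2Q_2\Bigl(aY_{0,4}+\frac{1+q^2}{1-q^3}\,Y_{0,5}\Bigr).
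\]
Adding the first half of the summand $n=2$ turns this into $(1-q)^2Q_2(aY_{0,4}+bY_{0,5})$. In the rest of \eqref{Dm}, we pair the terms with $k\ge1$ as in \eqref{pair} and leave those with $k=0$ in place. This gives
\begin{equation}\label{D0}
D_0=Q_2\Bigl(\rho_0+\sum_{k\ge1}\omega_k(a+q^kb)\Bigr)
+\sum_{n\ge3}Q_n\Bigl(F_n+\sum_{k\ge2}\frac{q^{k(k+2n)}}{(q)_k^2}\beta_{0,n,k}\Bigr),
\end{equation}
where $\omega_k:=q^{k^2+4k}/(q^2)_{k-1}^2$ and
\[
\rho_0:=(1-q)^2(a+b)+\frac{1-q^5}{1+q^2}=\frac{q+q^2-q^4}{(1+q)(1+q+q^2)}+\frac{q^2-q^5}{1+q^2}.
\]

The constant term of $a$ is negative. For $k\ge3$ we move it to the preceding summand, by means of the identity $\omega_{k+1}(1-q^{k+1})=\omega_kq^{2k+5}/(1-q^{k+1})$. The result is
\[
\sum_{k\ge1}\omega_k(a+q^kb)=\rho_1+\rho_2+\sum_{k\ge3}\omega_kH_k,
\]
where
\begin{gather*}
\rho_1:=q^5(a+qb),\qquad
\rho_2:=\frac{q^{12}}{(1-q^2)^2}\Bigl(a+q^2b-\frac{q^9}{1-q^3}\Bigr),\\
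H_k:=a+1-q^k+q^kb-\frac{q^{2k+5}}{1-q^{k+1}}.
\end{gather*}

We claim that $\omega_kH_k\succeq0$ for $k\ge3$. Let $\pi_k:=q+q^4+q^5-q^k-2q^{k+1}+q^{k+3}$. By \eqref{ab},
\[
H_k-\pi_k=\sum_{j\ge7}a_jq^j+\sum_{i\ge4}b_iq^{k+i}-\sum_{l\ge1}q^{k+4+l(k+1)}.
\]
Consider the coefficient of $q^j$, which vanishes for $j<7$.
\begin{itemize}
\item For $7\le j\le12$, we have $a_j\ge1$ and the second sum contributes at least $-1$. The third sum matters only for $k=3$ and $j=11$, and $a_{11}=2$.
\item For $13\le j\le18$, we have $a_j\ge2$. The other sums could contribute $-3$ only if $j=k+13$ and $k+1$ divides $9$, which is impossible for $3\le k\le5$.
\item For $j\ge19$, we have $a_j\ge3$.
\end{itemize}
Thus $H_k\succeq\pi_k$. Next,
\begin{gather*}
\pi_3=q(1-q^2)(1-q^3)+q^5,\qquad \pi_4=(q-q^5)+q^7,\qquad \pi_5=(q-q^6)+(q^4-q^6)+q^8,\\
\pi_k=(q-q^k)+(q^4-q^{k+1})+(q^5-q^{k+1})+q^{k+3}\qquad(k\ge6).
\end{gather*}
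Every $e\ge2$ has the form $2i+3j$ with $i,j\ge0$, and then $1-q^e=(1-q^{2i})+q^{2i}(1-q^{3j})$. Hence $\pi_k/((1-q^2)(1-q^3))\succeq0$ in all cases, and the claim follows.

We may now discard the terms $\omega_kH_k$. We apply Lemma \ref{beta}(iii) to \eqref{D0}, and Lemma \ref{beta}(iv) for $n\ge4$. Since $Q_n\succeq Q_{n+1}$, we obtain
\begin{equation}\label{D0b}
D_0\succeq Q_3(\sigma+F_3)+\sum_{n\ge4}q^nQ_n-q^8Q_4,\qquad
\sigma:=\frac{\rho_0+\rho_1+\rho_2}{1-q^5}.
\end{equation}
Table \ref{tab} lists the first coefficients of these rational functions, as obtained from \eqref{cj} and \eqref{ab}. Their constant terms are zero.

\begin{table}[ht]
\small
\[
\begin{array}{c|rrrrrrrrrrrr}
j&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\rho_0&1&0&0&-1&0&-1&3&-2&-1&1&2&-3\\
\rho_1&0&0&0&0&-1&1&-2&0&2&0&-1&2\\
\rho_2&0&0&0&0&0&0&0&0&0&0&0&-1\\
\sigma&1&0&0&-1&-1&1&1&-2&0&0&2&-1\\
F_3&0&0&1&0&0&-1&0&1&1&0&1&2\\ \hline\hline
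j&13&14&15&16&17&18&19&20&21&22&23&24\\ \hline
\rho_0&1&0&1&-1&0&-1&3&-2&-1&1&2&-3\\
\rho_1&1&1&1&1&2&3&0&2&4&2&1&4\\
\rho_2&1&-2&0&-2&1&-3&3&-3&5&-1&8&0\\
\sigma&1&-1&2&0&2&0&5&-1&8&4&11&6\\
F_3&3&3&4&4&4&4&6&7&7&6&7&8
\end{array}
\]
\caption{The coefficients of $q^j$ for $1\le j\le24$.}\label{tab}
\end{table}

We next control the coefficients beyond the table. For $j\ge6$, replacing $j$ by $j+12$ leaves the coefficient in $\rho_0$ unchanged and raises the one in $\rho_1$ by $2$. So $\rho_0+\rho_1$ is nonnegative from $q^{13}$ on. By \eqref{ab}, the coefficients of $q^{25},\dots,q^{30}$ in $(1-q^2)^2\rho_2$ are $4,2,-1,3,4,0$, and the later ones are nonnegative. The coefficients of $q^{23}$ and $q^{24}$ are $3$ and $1$ in $(1-q^2)\rho_2$, and $8$ and $0$ in $\rho_2$. Hence both of these series are nonnegative from $q^{23}$ on. For $j\ge25$, the coefficient of $q^j$ in $\sigma$ is therefore at least $-1$, while that in $F_3$ is at least $r_2(j-7)-4\ge6$. Together with the table, this shows that
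\begin{equation}\label{head}
\sigma+F_3\succeq q+q^3-q^4-q^5-q^8+\frac{q^{11}}{1-q}.
\end{equation}

Finally, \eqref{Qrec} gives $(q-q^8)Q_3=qQ_4$ and
\begin{multline*}
q^4Q_3+q^5Q_3+q^8Q_4\preceq q^4Q_4+q^5Q_5+q^8Q_8\\
+(q^{11}+q^{12}+q^{14}+q^{17}+q^{19}+q^{21}+q^{23})Q_3.
\end{multline*}
Combining these with \eqref{D0b} and \eqref{head}, we arrive at
\[
D_0\succeq qQ_4+q^3Q_3+q^6Q_6+q^7Q_7+\sum_{n\ge9}q^nQ_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{mpos} and \ref{mzero}, we have $d(m,n)\ge0$, with strict inequality outside the listed cases.

For the upper bound we use the known generating functions (see \cite{love} for the first and \cite{gar1,blo} for the second)
\begin{align*}
\sum_{n\ge1}\oN(m,n)q^n&=2\oP\sum_{j\ge1}(-1)^{j+1}q^{j^2+mj}\,\frac{1-q^j}{1+q^j},\\
\sum_{n\ge0}\oM(m,n)q^n&=\oP\sum_{j\ge1}(-1)^{j+1}q^{j(j-1)/2+mj}(1-q^j),
\end{align*}
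valid for $m\ge0$. Summing geometric series, we find
\begin{equation}\label{UV}
\begin{aligned}
U_m&:=\sum_{n\ge1}\Bigl(\tfrac12\oN(m,n)+\sum_{i>m}\oN(i,n)\Bigr)q^n=\oP\sum_{j\ge1}(-1)^{j+1}q^{j^2+mj},\\
V_m&:=\sum_{n\ge1}\sum_{i>m}\oM(i,n)q^n=\oP\sum_{j\ge1}(-1)^{j+1}q^{j(j+1)/2+mj}.
\end{aligned}
\end{equation}
Shifting $j$ gives $U_m=q^{m+1}(\oP-U_{m+2})$ and $V_m=q^{m+1}(\oP-V_{m+1})$. Hence $U_m-V_m=q^{m+1}(V_{m+1}-U_{m+2})$, that is,
\[
\tfrac12\oN(m,n)-d(m,n)=d(m+1,n-m-1)+\tfrac12\oN(m+2,n-m-1),
\]
where the right side is zero for $n\le m+1$. The right side is nonnegative, so \eqref{maineq} holds.

The rank of an overpartition of $n$ is either $n-1$ or at most $n-3$. So \eqref{maineq} forces $d(m,n)=0$ when $n\le m$ or $n=m+2$. By symmetry, $2d(0,n)=\oN(0,n)-\oM(0,n)$. For $n=4,5,8$, both $\oN(0,n)$ and $\oM(0,n)$ equal $2,4,12$, respectively. This accounts for all equalities on the left.

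The right side of the last display now vanishes for $n\le2m+2$. For larger $n$ its first term is positive unless $n=2m+4$, and in that case its second term is $\frac12\oN(m+2,m+3)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
For any $w$ with $w(0)=0$, summation by parts gives
\begin{equation}\label{parts}
\sum_{m\ge1}w(m)\bigl(\oM(m,n)-\oN(m,n)\bigr)=\sum_{m\ge0}\bigl(w(m+1)-w(m)\bigr)d(m,n).
\end{equation}
Since $d(m,n)\ge0$ and $d(n-1,n)\ge1$, the first assertion follows, and with it \eqref{moment} for $k>0$. On the other hand, $\oM_k^+(2)-\oN_k^+(2)=2^k-1$, which is not positive for $k\le0$.
\end{proof}

\section{The proof of Theorem \ref{eighth}}

By \eqref{ddef} and \eqref{parts}, the generating function of $\oospt(n)$ is $S_0$. We begin with an estimate which involves $G:=(-q^2)_\infty=Q_1/(1-q^2)$.

\begin{lem}\label{Glem}
We have
\[
(3q-1)(1-q)\,G\,Y_{0,2}\succeq-1+4q-4q^2-q^3-\sum_{k\ge2}q^{k^2+2k}(1+q^2).
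\]
\end{lem}

\begin{proof}
The series $G$ counts partitions into distinct parts greater than $1$. It satisfies
\begin{equation}\label{Gineq}
(1-q)G\succeq1-q,\qquad
\Bigl(\frac{q^2}{1-q}-1\Bigr)G\succeq-1,\qquad
(2q-1)G\succeq-1+2q-q^2.
\end{equation}
The first follows by adding $1$ to the largest part, and the second by removing the largest part. For the third, take such a partition of $n\ge3$. If its smallest part exceeds $2$, lower that part by $1$. Otherwise delete the part $2$ and add $1$ to the largest part. Each of these two maps is injective.

The terms $k=0$ and $k=1$ of $Y_{0,2}$ together contribute
\[
G\Bigl((2q-1)+2q(1-q)+(q^2+q^3)\Bigl(\frac{q^2}{1-q}-1\Bigr)+q^4\Bigr)\succeq-1+4q-4q^2-q^3.
\]
For $k\ge2$, let $X=1/(q^2)_{k-1}^2$. This counts two-colored partitions into parts between $2$ and $k$, and removing one part shows that $X\preceq1+2q^2X/(1-q)$. Therefore
\[
\frac{3q-1}{1-q}\,X=\Bigl(2q-1+\frac{2q^2}{1-q}\Bigr)X\succeq2q-1.
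\]
So the $k$th term contributes at least $q^{k^2+2k}(2q-1)G$, and \eqref{Gineq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eighth}]
Theorem \ref{main} gives $S_0\succeq S_1$. Hence, by \eqref{Sm},
\[
8S_0\succeq(6-2q)S_0+2(1+q)S_1=\sum_{n\ge1}T_n,
\]
where
\[
T_n:=\frac{q^nQ_n}{1-q^{2n}}\bigl((6-2q)Y_{0,2n}+2(1+q)q^nY_{1,2n}\bigr).
\]
From \eqref{R1} we get $Y_{0,0}=(1+q)Y_{0,2}+2q^2Y_{1,2}$. Since $\oP=(1+q)GY_{0,0}$, it follows that
\[
T_1-\oP=(3q-1)(1-q)\,G\,Y_{0,2}.
\]
For $n\ge2$, we use $(1-q)(Y_{0,2n}-1)\succeq0$ and $Y_{1,2n}\succeq1/(1-q)$ to obtain
\[
T_n\succeq q^nQ_n\,\frac{6-2q+2q^{2n+1}+2q^{2n+2}}{1-q^{2n}}
\succeq q^nQ_n(6-2q+2q^{2n+2})=6q^nQ_n-2q^{n+1}Q_{n+1}.
\]
Thus $\sum_{n\ge2}T_n\succeq6q^2+4q^3/(1-q)$. The exponents $(k+1)^2\pm1$ in Lemma \ref{Glem} are distinct and at least $8$. We conclude that
\[
8S_0-\oP\succeq-1+4q+2q^2+\frac{3q^3}{1-q},
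\]
which proves the inequality.

For optimality, let $0<q<1$. Then $0<(q)_\infty Y_{0,s}\le1$. Two applications of \eqref{R3} give $Y_{0,0}=(3+q)Y_{0,2}-2(1-q^2)Y_{0,3}$, so $(q)_\infty Y_{0,2}\to\frac14$ as $q\to1$. By \eqref{Sm},
\[
\frac{S_0}{\oP}=\sum_{n\ge1}\frac{q^n(q;q^2)_n}{1-q^{2n}}\,(q)_\infty Y_{0,2n}.
\]
The first term tends to $\frac18$. The $n$th term is at most $q^n(q;q^2)_{n-1}$, so the terms with $n\ge2$ add up to at most $(1-q)+(1-q^3)$. Hence $S_0/\oP\to\frac18$. As $\oP\to\infty$, an inequality $\oospt(n)\ge c\,\op(n)$ for all large $n$ forces $c\le\frac18$.
\end{proof}

\section{Two conjectures on strings}

In \cite[Section 3]{acko}, the function $\oospt(n)$ is written as $\sum_{k\ge1}(A_k(n)-B_k(n))$. Here $A_k(n)$ and $B_k(n)$ count the odd and the even strings starting from $2k-1$ in the overpartitions of $n$. We need only the generating function given there,
\[
\sum_{n\ge1}\bigl(A_k(n)-B_k(n)\bigr)q^n=\oP\bigl(f_{2k-1}(q)+f_{2k}(q)-2f_k(q^2)\bigr),
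\]
in which $f_k(q)=\sum_{j\ge1}(-1)^{j+1}q^{j(j+1)/2+j(k-1)}$. The inequality $A_k(n)\ge B_k(n)$ was conjectured in \cite{acko}, and Kim, Kim and Seo \cite{kks} proved it for large $n$.

\begin{cor}
For all $k,n\ge1$ we have $A_k(n)\ge B_k(n)$, with strict inequality if and only if $n\ge2k-1$.
\end{cor}

\begin{proof}
By \eqref{UV}, the generating function equals $V_{2k-2}+V_{2k-1}-2U_{2k-1}=D_{2k-2}+D_{2k-1}$. Now apply Theorem \ref{main}.
\end{proof}

The last conjecture of \cite{acko} concerns
\[
h(q):=\sum_{j\ge1}\frac{(-1)^{j+1}q^{j(j+1)/2}}{1-q^j},
\]
which enters the subject through the identity $S_0=\oP\,(h(q)-2h(q^2))$. It asserts that $(h(q)-th(q^t))/(q)_\infty$ has positive coefficients for every integer $t\ge3$. This was interpreted in terms of $t$-strings and proved asymptotically in \cite{kks}. Xiong \cite{xiong} proved it when $t$ is a power of $2$. The conjecture is true apart from one coefficient, whose vanishing is visible in the data of \cite{xiong}. Our proof inserts a parameter into the $t$-core dissection of Garvan, Kim and Stanton \cite{gks}.

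\begin{thm}
For integers $t\ge3$ and $n\ge1$, the coefficient of $q^n$ in $(h(q)-th(q^t))/(q)_\infty$ is positive, except that it is zero for $t=n=3$.
\end{thm}

\begin{proof}
Write $P(q)=1/(q)_\infty$. For $c\ge0$, put
\[
K_c(q):=\sum_{k\ge0}\frac{k\,q^{k(k+c)}}{(q)_k(q)_{k+c}},\qquad L_c(q):=2K_c(q)+cP(q).
\]
By the Durfee rectangle decomposition, $K_c$ counts the pairs $(\lambda,i)$ in which $\lambda$ is a partition and $\lambda_i\ge i+c$. The pairs with $\lambda_i=i+c$ give
\[
W_c:=K_c-K_{c+1}=\sum_{i\ge1}\frac{q^{i(i+c)}}{(q)_{i-1}(q)_{i+c}}=q^{c+1}Y_{c+1,1}.
\]
By \eqref{R1}, $W_c=q^{c+1}(P-W_{c+1})$. Iterating yields $W_c=Pf_{c+1}$, and summing over $c$ yields $L_0=2Ph$. Relations \eqref{R1}--\eqref{R3} also give $P-2W_0=(1-q)Y_{0,2}$ and $W_{j-1}-W_j=q^j(1-q)Y_{j,2}$. Hence
\[
L_{c+1}-L_c=P-2W_c=(1-q)\Bigl(Y_{0,2}+2\sum_{j=1}^cq^jY_{j,2}\Bigr),
\]
and so
\begin{equation}\label{Lc}
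P^{t-1}(L_c-L_0)\succeq\frac1{1-q}\qquad(c\ge1,\ t\ge3).
\end{equation}

Now consider
\[
\Theta(z,y;q):=(-yzq)_\infty(-y/z)_\infty=\sum_{i,j\ge0}\frac{y^{i+j}z^{i-j}q^{(i-j)(i-j+1)/2+ij}}{(q)_i(q)_j}.
\]
At $y=1$, the coefficient of $z^c$ is $q^{c(c+1)/2}P(q)$ in $\Theta$ and $q^{c(c+1)/2}L_{|c|}(q)$ in $\partial\Theta/\partial y$. Moreover $\Theta(z,y;q)=\prod_{r=0}^{t-1}\Theta(zq^{-r},y;q^t)$. Taking the constant term in $z$ of this identity and of its derivative at $y=1$, we obtain
\begin{equation}\label{cores}
P(q)=P(q^t)^t\sum_{\mathbf c}q^{e(\mathbf c)},\qquad
L_0(q)=P(q^t)^{t-1}\sum_{\mathbf c}q^{e(\mathbf c)}\sum_{r=0}^{t-1}L_{|c_r|}(q^t).
\end{equation}
Here $\mathbf c=(c_0,\dots,c_{t-1})$ runs over the integer vectors with sum zero, and
\[
e(\mathbf c)=\sum_{r=0}^{t-1}\bigl(tc_r(c_r+1)/2-rc_r\bigr).
\]
By \eqref{cores} and \eqref{Lc},
\[
2P(q)\bigl(h(q)-th(q^t)\bigr)
=P(q^t)^{t-1}\sum_{\mathbf c\ne\mathbf0}q^{e(\mathbf c)}\sum_{r=0}^{t-1}\bigl(L_{|c_r|}(q^t)-L_0(q^t)\bigr)
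\succeq\sum_{\mathbf c\ne\mathbf0}\frac{q^{e(\mathbf c)}}{1-q^t}.
\]
Let $p(n)$ be the partition function. By the first identity in \eqref{cores}, the number of $\mathbf c$ with $e(\mathbf c)=n$ is $p(n)$ for $n<t$ and $p(t)-t$ for $n=t$. As $p(t)>t$ for $t\ge4$, this settles those $t$. For $t=3$, the function $e$ takes the values $1$, $2$ and $6$, which gives positivity for $n\ne3$. It takes neither of the values $0$ and $3$ on nonzero vectors, so the coefficient of $q^3$ is zero.
\end{proof}

\section{Concluding Remarks}

Our proof of Theorem \ref{main} does not produce an explicit injection, and one in the spirit of \cite{cjz} would be welcome. One may also ask whether $d(m,n)\ge0$ persists when only overpartitions with exactly $r$ overlined parts are counted. The case $r=0$ is the theorem of \cite{cjz}, and the sum over all $r$ is Theorem \ref{main}. We have not proved this refinement. Our argument rests on the identity $(-q^{n+1})_\infty(q^{n+1})_n=Q_n$, and the positivity of the left side is lost when a variable marks the overlined parts.

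\end{document}
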